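\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{times}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{assump}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{\textbf{A short proof of the central limit theorem\\ for the spectral covolatility estimator}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{ABSTRACT. We give an elementary proof of the central limit theorem of Bibinger and Rei\ss\ for the oracle and the adaptive spectral estimator of integrated covolatility under observation noise. A first-moment bound reduces the estimation error to a weighted sum of independent variables. A summation by parts over the frequencies then separates the estimated weights from these variables, however the pilot estimator depends on the data. The proof uses no equivalence of experiments, martingale limit theorem, tightness criterion or residue calculus. It also gives the asymptotic variance in a form without case distinctions.}

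\section{Introduction\label{sec:1}}

High-frequency asset prices are commonly modelled as a diffusion observed with additive noise. \citet{gloter} showed that the noise slows the optimal rate for volatility estimation from $n^{-1/2}$ to $n^{-1/4}$. This rate is attained by the multi-scale estimator of \citet{zhang}, the realized kernels of \citet{bhls} and the pre-averaging method of \citet{jlmpv}. \citet{reiss} obtained the efficient variance for time-varying volatility by combining blockwise Fourier coefficients with local weights.

\citet{br} carried this method over to two correlated processes. The main result on their spectral estimator of covolatility (SPECV), Theorem~3 of their paper, is a central limit theorem which holds both for the optimal weights and for weights estimated from the same data. Their proof passes through three Le Cam equivalences to reach a model with blockwise constant volatility. It controls the estimated weights by Kolmogorov's tightness criterion for a random field indexed by matrices, and it evaluates the variance by the residue theorem. \citet{bhmr} constructed an efficient matrix estimator, again in an asymptotically equivalent white noise model. \citet{ab} work with the discrete observations and use Jacod's stable limit theory. They allow drift, random volatility and non-Gaussian noise, and assume that the noise components are independent.

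This note gives a short proof of the theorem of \citet{br}, including correlated noise and their full class of pilot estimators. We index each frequency by a number $s\in(0,1]$, chosen so that the weights are fixed masses times a smooth function of $s$ and of the volatility matrix. The bounds we need on the weights then follow from compactness, and a summation by parts in $s$ removes the pilot estimator. The only probabilistic tools are It\^o's isometry, Gaussian moments, Markov's inequality, Slutsky's lemma and Lyapunov's central limit theorem.

Section~\ref{sec:2} introduces the model and a coupling with independent Gaussian vectors. Section~\ref{sec:3} presents the estimator and the theorem, and Section~\ref{sec:4} compares the argument with earlier ones. The proofs are in the appendix.

\section{The discrete observation model and a Gaussian coupling\label{sec:2}}

We observe the bivariate data
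\begin{equation}\label{E0}\tag{$\mathcal{E}_0$}
\tilde\bZ_i=\bZ_{i/n}+\eps_i,\quad 0\le i\le n,\qquad \bZ_t=\bZ_0+\int_0^t\Sigma_u^{1/2}\,d\bW_u .
\end{equation}
Here $\bW$ is a standard Brownian motion in $\mathbb{R}^2$, the errors $\eps_i$ are i.i.d.\ $\mathbf{N}(0,\bH)$ and independent of $\bZ_0$ and $\bW$, and
\[
\Sigma_t=\begin{pmatrix}(\sigma_t^X)^2&\rho_t\sigma_t^X\sigma_t^Y\\ \rho_t\sigma_t^X\sigma_t^Y&(\sigma_t^Y)^2\end{pmatrix},
\qquad
\bH=\begin{pmatrix}\eta_X^2&\eta_{XY}\\ \eta_{XY}&\eta_Y^2\end{pmatrix}.
\]
The target is the integrated covolatility $IC=\int_0^1\rho_t\sigma_t^X\sigma_t^Y\,dt$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm, $\|\cdot\|_\infty$ for the supremum norm on $[0,1]$ and $E_2$ for the identity matrix.

\begin{assump}\label{a1}
The function $\Sigma$ is deterministic. For some $\alpha\in(1/2,1]$ and $R,\underline\Sigma>0$,
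\[
\underline\Sigma E_2\le\Sigma_t\le RE_2,\qquad \|\Sigma_t-\Sigma_u\|\le R|t-u|^\alpha,\qquad t,u\in[0,1].
\]
The matrix $\bH$ is fixed and known, with $\eta_X,\eta_Y>0$.
\end{assump}

We divide $[0,1]$ into blocks $[kh,(k+1)h]$, $0\le k<h^{-1}$.

\begin{assump}\label{a2}
The numbers $h^{-1}$ and $N=nh$ are integers, $h_0:=h\sqrt n\to\infty$ and $n^{1/4}h^\alpha\to0$.
\end{assump}

This includes the choice $h\asymp n^{-1/2}\log n$ of \citet{br}. The condition $\eta_X,\eta_Y>0$ is what their variance formula needs in order to be defined, and $\bH$ may be singular.

Let $\cM$ be the compact convex set of symmetric matrices $M$ with $\frac12\underline\Sigma E_2\le M\le 2RE_2$. The notation $x\lesssim y$ means that $x\le Cy$ for all large $n$, where $C$ is deterministic and uniform over all indices and all matrices in $\cM$. We write $x\asymp y$ if $x\lesssim y\lesssim x$.

For the frequencies $1\le j\le N$ define
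\begin{equation}\label{S}
S_{jk}=\begin{pmatrix}S_{jk}^X\\ S_{jk}^Y\end{pmatrix}
=\sqrt{\frac2h}\,\sum_{l=1}^{N-1}\sin\Big(\frac{j\pi l}{N}\Big)\big(\tilde\bZ_{kN+l}-\tilde\bZ_{kN+l-1}\big),
\qquad
\lambda_j=4n\sin^2\Big(\frac{j\pi}{2N}\Big).
\end{equation}
In the notation of \citet{br}, $S_{jk}=\|\Phi_{jk}\|_n^{-1}(\tilde x_{jk},\tilde y_{jk})^\top$ and $\lambda_j=\|\Phi_{jk}\|_n^{-2}/n$. Although $S_{Nk}=0$, we keep the top frequency because it occurs in their estimator.

\begin{prop}\label{coupling}
On an extension of the probability space there are independent vectors
\[
G_{jk}\sim\mathbf{N}(0,\Sigma_{kh}+\lambda_j\bH),\qquad 1\le j\le N,\quad 0\le k<h^{-1},
\]
such that $\E|S_{jk}-G_{jk}|^2\lesssim h^{2\alpha}$ for $j<N$.
\end{prop}

\section{Local weights and the central limit theorem\label{sec:3}}

If a centred bivariate Gaussian vector has covariance matrix $M$, the product of its coordinates has mean $M_{12}$ and variance
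\[
q(M)=M_{11}M_{22}+M_{12}^2 .
\]
The SPECV weights the frequencies by their inverse variances. Given a matrix $M_k$ for each block, put
\begin{equation}\label{est}
\widehat{IC}=\sum_{k=0}^{h^{-1}-1}h\sum_{j=1}^{N}w_j(M_k)\big(S_{jk}^XS_{jk}^Y-\lambda_j\eta_{XY}\big),
\qquad
w_j(M)=\frac{q(M+\lambda_j\bH)^{-1}}{\sum_{i=1}^Nq(M+\lambda_i\bH)^{-1}} .
\end{equation}
The \emph{oracle} estimator uses $M_k=\Sigma_{kh}$. The \emph{adaptive} estimator uses $M_k=\hat\Sigma_{r\lfloor kh/r\rfloor}$, where $\hat\Sigma$ is a symmetric pilot estimator of $\Sigma$ and the coarse block length $r$ is a multiple of $h$. Where \eqref{est} is undefined, the estimator may be given any value.

To describe the weights, set
\[
s_j=\frac1{1+\lambda_j},\qquad \mu_j=\frac{s_j^2}{h_0},\qquad \psi(M,s)=\frac1{q\big(sM+(1-s)\bH\big)},\quad s\in[0,1].
\]
Since $q$ is homogeneous of degree two, $q(M+\lambda_j\bH)^{-1}=s_j^2\,\psi(M,s_j)$. Therefore
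\begin{equation}\label{rep}
w_j(M)=\mu_j\,f_M(s_j),\qquad f_M(s)=c_n(M)\,\psi(M,s),\qquad c_n(M)=\Big(\sum_{j=1}^N\mu_j\psi(M,s_j)\Big)^{-1}.
\end{equation}

\begin{prop}\label{weights}
We have $\sum_j\mu_j\asymp1$ and $\sum_j\mu_j/s_j\asymp1$. For $M,M'\in\cM$ and $s\in[0,1]$, we have $\psi(M,s)\asymp c_n(M)\asymp f_M(s)\asymp1$ and
\begin{equation}\label{lip}
|c_n(M)-c_n(M')|+\|f_M-f_{M'}\|_\infty+\|\partial_sf_M-\partial_sf_{M'}\|_\infty\lesssim\|M-M'\| .
\end{equation}
Moreover, $c_n(M)\to c(M):=\big(\int_0^\infty q(M+\pi^2z^2\bH)^{-1}dz\big)^{-1}$.
\end{prop}

The following is Theorem~3 of \citet{br}.

\begin{theo}\label{main}
Consider \eqref{E0} under Assumptions~\ref{a1} and~\ref{a2}. Let $\|\hat\Sigma-\Sigma\|_\infty=o_P(\delta_n)$ with $\delta_n\to0$, and let $r\to0$ with $\sqrt r/\delta_n\to\infty$. Then the oracle and the adaptive estimator both satisfy
\begin{equation}\label{clt}
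n^{1/4}\big(\widehat{IC}-IC\big)\rightsquigarrow
\mathbf{N}\Big(0,\ (\eta_X^2\eta_Y^2+\eta_{XY}^2)^{1/4}\int_0^1\mathfrak v_t\,dt\Big),
\qquad
\mathfrak v_t=\sqrt{B_t\big(A_t+\sqrt{B_t}\big)},
\end{equation}
where
\[
A_t=\frac{\eta_Y^2(\sigma_t^X)^2+\eta_X^2(\sigma_t^Y)^2+2\rho_t\sigma_t^X\sigma_t^Y\eta_{XY}}{\sqrt{\eta_X^2\eta_Y^2+\eta_{XY}^2}},
\qquad
B_t=4(\sigma_t^X\sigma_t^Y)^2(1+\rho_t^2).
\]
\end{theo}

\begin{remark}\label{form}
With the index $t$ omitted, \citet{br} write the local variance as
\[
\sqrt{2(A^2-B)B}\,\Big(\sqrt{A+\sqrt{A^2-B}}-\operatorname{sgn}(A^2-B)\sqrt{A-\sqrt{A^2-B}}\Big)^{-1},
\]
where non-real roots are taken in the upper half plane. This equals $\mathfrak v$. If $A^2>B$, squaring shows that the bracket is $\sqrt{2(A-\sqrt B)}$. If $A^2<B$, the two outer roots are $\pm u+\mathrm{i}v$ with $u^2-v^2=A$ and $u^2+v^2=\sqrt B$, so the bracket is $2\mathrm{i}v=\sqrt{2(A-\sqrt B)}$ again. Cancelling this factor gives $\mathfrak v$. At $A^2=B$ their expression reads $0/0$, and $\mathfrak v$ is its continuous extension.
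\end{remark}

\begin{remark}
The pilot estimator suggested by \citet{br} is admissible. It averages $S_{1k}S_{1k}^\top-\lambda_1\bH$ over a window of $K$ adjacent blocks containing $t$. By the computation in Appendix~\ref{app:A}, these matrices are independent, and the mean of each is an average of $\Sigma$ over its block. Their fourth moments are bounded because $\lambda_1\le\pi^2/h_0^2$. Each centred window average therefore has fourth moment $O(K^{-2})$, and there are at most $h^{-1}$ windows. Hence
\[
\|\hat\Sigma-\Sigma\|_\infty=O_P\big((Kh)^\alpha+(hK^2)^{-1/4}\big).
\]
This bound tends to zero for $h\asymp n^{-1/2}\log n$ and $K\asymp n^{\alpha/(2\alpha+1)}$.
\end{remark}

\begin{remark}
As in the original paper, the theorem is stated for equidistant times. Sampling at the times $F^{-1}(i/n)$ amounts to replacing $\Sigma$ by $(\Sigma\circ F^{-1})\,(F^{-1})'$, which leaves $IC$ unchanged. The theorem applies whenever this function satisfies Assumption~\ref{a1}.
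\end{remark}

\section{Discussion\label{sec:4}}

The proof is simpler than the earlier ones in three places.

\emph{Time-varying volatility.} Freezing the volatility on blocks while keeping the Brownian motion is a standard device, used for spectral estimators by \citet{ab}. The diagonalization by the sine basis is also known; see \citet{gloter}, \citet{curci} and \citet{br}. Here the weights are dominated by a multiple of the deterministic masses $\mu_j$. The triangle inequality therefore bounds the freezing error by $O_P(h^\alpha)$ for all choices of the $M_k\in\cM$ at once. We need neither a comparison of laws nor covariances between remainder terms.

\emph{Estimated weights.} The coarse grid, and the use of Lipschitz dependence of the weights on $M$, are taken from \citet{br}. The new step is the identity \eqref{abel}, which is Abel's summation formula in the variable $s$. It bounds the effect of the pilot estimator by $\|\hat\Sigma-\Sigma\|_\infty$ times a random variable that does not involve $\hat\Sigma$. One variance bound for a sum of independent terms then replaces the tightness argument.

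\emph{The variance.} One dominated convergence argument covers all frequencies, with no cut-off. The limiting integral is evaluated by the classical Cauchy--Schl\"omilch substitution; see \citet{cs}. As a check, for $\sigma^X=\sigma^Y=1$, $\rho=1/2$, $\eta_X=\eta_Y=0.1$ and $\eta_{XY}=0$, the variance in \eqref{clt} is $0.460$. This agrees with the theoretical value quoted in the simulation study of \citet{br}.

The Le Cam equivalences of \citet{br} are of independent interest, and we neither use nor reprove them. We also do not treat the random volatility models of \citet{ab}, since our argument relies on $\Sigma$ being deterministic and on $\alpha>1/2$.

\appendix
\section{Appendix: Proof of the coupling\label{app:A}}

\subsection*{Proof of Proposition~\ref{coupling}}

Let $L$ be the $(N-1)\times(N-1)$ matrix with $2$ on the diagonal, $-1$ next to the diagonal and $0$ elsewhere. For $1\le j,l<N$ put $e_{jl}=\sqrt{2/N}\sin(j\pi l/N)$. The identity
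\[
2\sin l\theta-\sin(l-1)\theta-\sin(l+1)\theta=4\sin^2(\theta/2)\sin l\theta
\]
gives $Le_j=(\lambda_j/n)e_j$. The eigenvalues are distinct and $\sum_{l=1}^{N-1}\sin^2(j\pi l/N)=N/2$, so the vectors $e_j$ are orthonormal.

Let $\Delta_i\bW$ be the increment of $\bW$ over $J_i=[(i-1)/n,i/n]$. For $j<N$ define
\[
G_{jk}=\sqrt n\sum_{l=1}^{N-1}e_{jl}\Big(\Sigma_{kh}^{1/2}\Delta_{kN+l}\bW+\eps_{kN+l}-\eps_{kN+l-1}\Big).
\]
These vectors are centred and jointly Gaussian. Different blocks involve disjoint sets of increments and errors. Within a block, the brackets with indices $l$ and $l'$ have cross-covariance $n^{-1}\delta_{ll'}\Sigma_{kh}+L_{ll'}\bH$, whence
\[
\E\big[G_{jk}G_{j'k}^\top\big]=\delta_{jj'}\,(\Sigma_{kh}+\lambda_j\bH).
\]
Thus the $G_{jk}$ with $j<N$ are independent and have the stated laws. Draw the $G_{Nk}$ with their stated laws, independently of each other and of everything else.

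The noise cancels in $S_{jk}-G_{jk}$. The matrix square root is smooth on positive definite matrices and hence Lipschitz on $\cM$. For $j<N$, It\^o's isometry gives
\[
\E|S_{jk}-G_{jk}|^2=n\sum_{l=1}^{N-1}e_{jl}^2\int_{J_{kN+l}}\operatorname{tr}\big[(\Sigma_t^{1/2}-\Sigma_{kh}^{1/2})^2\big]\,dt\lesssim h^{2\alpha}.
\]
This proves the proposition.\hfill$\Box$

\section{Appendix: Asymptotics of the oracle and the adaptive estimator\label{app:B}}

\subsection*{Proof of Proposition~\ref{weights}}

For fixed $z>0$ we have $\lambda_{\lceil h_0z\rceil}\to\pi^2z^2$, because $N=h_0\sqrt n$ and $h_0\to\infty$. The inequality $\sin x\ge2x/\pi$ on $[0,\pi/2]$ gives $\lambda_{\lceil h_0z\rceil}\ge4z^2$ for $0<z\le\sqrt n$. If $\phi$ is continuous with $0<\phi(\lambda)\lesssim(1+\lambda)^{-1}$ on $[0,\infty)$, dominated convergence therefore yields
\begin{equation}\label{riemann}
\frac1{h_0}\sum_{j=1}^N\phi(\lambda_j)=\int_0^{\sqrt n}\phi(\lambda_{\lceil h_0z\rceil})\,dz\longrightarrow\int_0^\infty\phi(\pi^2z^2)\,dz\in(0,\infty).
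\end{equation}
The choices $\phi(\lambda)=(1+\lambda)^{-2}$ and $\phi(\lambda)=(1+\lambda)^{-1}$ give the two claims on $\mu_j$.

On the compact convex set $\cM\times[0,1]$, the matrix $sM+(1-s)\bH$ has positive diagonal entries, so $q$ is positive at it. Thus $\psi$ is a positive rational function without poles on this set, and it does not depend on $n$. Hence $\psi\asymp1$, and $\psi$ and $\partial_s\psi$ are bounded and Lipschitz. Since $\sum_j\mu_j\asymp1$, we get $1/c_n\asymp1$, and $1/c_n$ is Lipschitz uniformly in $n$. The same then holds for $c_n$, and the claims on $f_M=c_n(M)\psi(M,\cdot)$ follow. Finally, \eqref{riemann} with $\phi(\lambda)=q(M+\lambda\bH)^{-1}\asymp(1+\lambda)^{-2}$ gives $c_n(M)\to c(M)$.\hfill$\Box$

\subsection*{Proof of Theorem~\ref{main}}

With $G_{jk}=(G_{jk}^X,G_{jk}^Y)^\top$ from Proposition~\ref{coupling}, define the independent centred variables
\[
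\zeta_{jk}=n^{1/4}h\mu_j\big(G_{jk}^XG_{jk}^Y-(\Sigma_{kh})_{12}-\lambda_j\eta_{XY}\big).
\]
The bracket has variance $q(\Sigma_{kh}+\lambda_j\bH)=s_j^{-2}/\psi(\Sigma_{kh},s_j)$. Its fourth moment is $O(s_j^{-4})$, since $G_{jk}$ is Gaussian with $\E|G_{jk}|^2\lesssim s_j^{-1}$. As $(n^{1/4}h\mu_j)^2=h\mu_js_j^2$, we obtain
\begin{equation}\label{mom}
\E\zeta_{jk}^2=\frac{h\mu_j}{\psi(\Sigma_{kh},s_j)}\lesssim h\mu_j,\qquad \E\zeta_{jk}^4\lesssim(h\mu_j)^2 .
\end{equation}

\paragraph{Step 1: Reduction to the $\zeta_{jk}$.}
Let $D_{jk}=S_{jk}^XS_{jk}^Y-G_{jk}^XG_{jk}^Y$. The weights sum to one and satisfy $w_j(M)=\mu_jf_M(s_j)\lesssim\mu_j$. Also $|h\sum_k(\Sigma_{kh})_{12}-IC|\le Rh^\alpha$. Hence, pathwise and for every choice of $M_k\in\cM$,
\begin{equation}\label{red}
\Big|n^{1/4}\big(\widehat{IC}-IC\big)-\sum_{j,k}f_{M_k}(s_j)\zeta_{jk}\Big|
\lesssim n^{1/4}\Big(h^\alpha+h\sum_{j,k}\mu_j|D_{jk}|\Big).
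\end{equation}
We have $|D_{jk}|\le|S_{jk}-G_{jk}|\,(|S_{jk}-G_{jk}|+2|G_{jk}|)$. For $j<N$, Proposition~\ref{coupling} and the Cauchy--Schwarz inequality give $\E|D_{jk}|\lesssim h^\alpha s_j^{-1/2}\le h^\alpha/s_j$. At the top frequency $S_{Nk}=0$, so $\mu_N\E|D_{Nk}|\lesssim\mu_N/s_N=s_N/h_0\lesssim n^{-1}$. Since $\sum_j\mu_j/s_j\lesssim1$, the right-hand side of \eqref{red} has expectation $O(n^{1/4}h^\alpha+n^{-3/4})$. It is therefore $o_P(1)$.

\paragraph{Step 2: Oracle weights.}
Put $U_n=\sum_{j,k}f_{\Sigma_{kh}}(s_j)\zeta_{jk}$. By \eqref{rep}, \eqref{mom}, Proposition~\ref{weights} and bounded convergence,
\[
\var(U_n)=h\sum_kc_n(\Sigma_{kh})=\int_0^1c_n(\Sigma_t)\,dt+O(h^\alpha)\longrightarrow\int_0^1c(\Sigma_t)\,dt>0 .
\]
The summands of $U_n$ are independent and centred, and their fourth moments add up to $O(h\sum_j\mu_j^2)=O(h)$. Lyapunov's theorem gives $U_n\rightsquigarrow\mathbf{N}(0,\int_0^1c(\Sigma_t)\,dt)$. By \eqref{red} and Slutsky's lemma, the normalized error of the oracle estimator has the same limit.

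\paragraph{Step 3: Estimated weights.}
The event $\Omega_n=\{\|\hat\Sigma-\Sigma\|_\infty\le\underline\Sigma/2\}$ has probability tending to one, and on it $\hat\Sigma$ takes values in $\cM$. For integers $0\le m<r^{-1}$ let $\cI_m=\{k:\lfloor kh/r\rfloor=m\}$, a set of at most $r/h$ blocks. Define
\[
V_n=\sum_m\sum_{k\in\cI_m}\sum_jf_{\Sigma_{mr}}(s_j)\zeta_{jk},
\]
and define $\hat V_n$ on $\Omega_n$ in the same way, with $\hat\Sigma_{mr}$ in place of $\Sigma_{mr}$. In view of \eqref{red}, we must show that $\hat V_n-U_n=o_P(1)$. The coefficients in $V_n-U_n$ are deterministic, so \eqref{lip} and \eqref{mom} give $\E(V_n-U_n)^2\lesssim r^{2\alpha}\to0$.

To treat $\hat V_n-V_n$, consider the partial sums
\[
T_m(s)=\sum_{k\in\cI_m}\ \sum_{j:\,s_j>s}\zeta_{jk},\qquad s\in[0,1].
\]
By \eqref{mom}, $\E T_m(s)^2\lesssim r$ uniformly in $m$ and $s$. For any $g\in C^1[0,1]$, inserting $g(s_j)=g(0)+\int_0^{s_j}g'(s)\,ds$ gives
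\begin{equation}\label{abel}
\sum_{k\in\cI_m}\sum_jg(s_j)\zeta_{jk}=g(0)\,T_m(0)+\int_0^1g'(s)\,T_m(s)\,ds .
\end{equation}
This identity holds pathwise, so we may apply it to the random function $g=f_{\hat\Sigma_{mr}}-f_{\Sigma_{mr}}$. By \eqref{lip}, on $\Omega_n$,
\[
|\hat V_n-V_n|\lesssim\|\hat\Sigma-\Sigma\|_\infty\sum_m\Big(|T_m(0)|+\int_0^1|T_m(s)|\,ds\Big).
\]
The sum over $m$ has expectation $O(r^{-1}\sqrt r)$, so it is $O_P(r^{-1/2})$ by Markov's inequality. Thus $\hat V_n-V_n=o_P(\delta_n/\sqrt r)=o_P(1)$, and the adaptive estimator has the same limit law as the oracle estimator.

The next proposition identifies the variance with the one in \eqref{clt} and so finishes the proof.\hfill$\Box$

\begin{prop}\label{integral}
For every $t\in[0,1]$ we have $c(\Sigma_t)=q(\bH)^{1/4}\sqrt{B_t(A_t+\sqrt{B_t})}$.
\end{prop}

\begin{proof}
Write $A=A_t$ and $b=\sqrt{B_t}/2$, so that $b^2=q(\Sigma_t)$. Note that $A\ge0$, since $|\rho_t\eta_{XY}|\le\eta_X\eta_Y$. With $x=\pi q(\bH)^{1/4}z$ we have $q(\Sigma_t+\pi^2z^2\bH)=x^4+Ax^2+b^2$. Hence $c(\Sigma_t)=\pi q(\bH)^{1/4}/I$, where
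\[
I=\int_0^\infty\frac{dx}{x^4+Ax^2+b^2}=\frac1b\int_0^\infty\frac{x^2\,dx}{x^4+Ax^2+b^2}.
\]
The second form comes from the substitution $x\mapsto b/x$. Adding the two forms and setting $u=x-b/x$ gives
\[
2bI=\int_0^\infty\frac{(1+b/x^2)\,dx}{(x-b/x)^2+A+2b}=\int_{-\infty}^\infty\frac{du}{u^2+A+2b}=\frac{\pi}{\sqrt{A+2b}} .
\]
Therefore $c(\Sigma_t)=q(\bH)^{1/4}\,2b\sqrt{A+2b}$, as claimed.
\end{proof}

\end{document}
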